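# A short proof of Evseev's theorem on the Cartan invariants of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evseev determined the invariant factors of the Cartan matrix of an $\ell$-block of a symmetric group for every $\ell\ge2$, proving conjectures of Külshammer–Olsson–Robinson, Hill and Bessenrodt–Hill. We give a short proof that uses only textbook facts about symmetric functions and partitions. A single quotient of power series yields an integral basis whose Gram matrix is $p$-adically dominated by its diagonal. The invariant factors can then be read off from that diagonal.

## 1. Introduction

### The theorem

Fix $\ell\ge2$, an $\ell$-core $\rho$ and an integer $w\ge0$, and put $n=|\rho|+\ell w$. Consider the integer combinations of the irreducible characters $\chi^\lambda$ of $S_n$ for which $\lambda$ has $\ell$-core $\rho$. Let $\mathcal P$ be the lattice of those combinations that vanish on every permutation with a cycle of length divisible by $\ell$. The *Cartan matrix* $\operatorname{Cart}_\ell(n,\rho)$ is the Gram matrix of a $\mathbb Z$-basis of $\mathcal P$.

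Write $m_j=m_j(\lambda)$ for the multiplicity of $j$ in a partition $\lambda$, and $v_p$ for the $p$-adic valuation. Put

$$
c_{p,r}(\lambda)=\sum_{j:\ p^r\nmid j}\Big((r-v_p(j))\,m_j+v_p(m_j!)\Big),
\qquad
\vartheta_\ell(\lambda)=\prod_{p\mid \ell}p^{\,c_{p,v_p(\ell)}(\lambda)},
$$

where the product is over primes. Let $\mathrm k(a,b)$ be the number of $a$-tuples of partitions of total size $b$. Integer matrices $A,B$ are *equivalent* if $B=UAV$ with $U,V$ invertible over $\mathbb Z$.

**Theorem 1** (Evseev [E, Theorem 1.1]). *The matrix $\operatorname{Cart}_\ell(n,\rho)$ is equivalent to the diagonal matrix in which each partition $\lambda$ with $|\lambda|\le w$ contributes $\mathrm k(\ell-2,w-|\lambda|)$ entries equal to $\vartheta_\ell(\lambda)$.*

The difficulty lies in a statement about the ring $\Lambda=\mathbb Z[h_1,h_2,\dots]$ of symmetric functions. We use the notation of [M]: the $s_\lambda$ are the Schur functions, the $p_j$ are the power sums, and $\Lambda_{\mathbb Q}=\mathbb Q[p_1,p_2,\dots]$. We have

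$$
H(t)=\sum_{j\ge0}h_jt^j=\exp\sum_{j\ge1}\frac{p_j}{j}\,t^j .
$$

For a positive integer $d$, define a bilinear form on $\Lambda_{\mathbb Q}$ and its Gram matrices by

$$
\langle p_\lambda,p_\mu\rangle_d=\delta_{\lambda\mu}\prod_j (dj)^{m_j}\,m_j!\,,
\qquad
G_d(m)=\big(\langle s_\lambda,s_\mu\rangle_d\big)_{\lambda,\mu\vdash m}.
$$

The Schur functions form a $\mathbb Z$-basis of $\Lambda$ that is orthonormal for $\langle\ ,\ \rangle_1$. Hence $G_d(m)$ is the matrix, in degree $m$, of the ring endomorphism $p_j\mapsto dp_j$. This endomorphism sends $H$ to $H^d$ and is diagonal in the basis $p_\lambda$. Therefore

$$
G_d(m)\text{ is integral},\qquad \det G_d(m)\text{ is a power of }d,\qquad G_{dd'}(m)=G_d(m)G_{d'}(m). \tag{1}
$$

**Theorem 2** (Evseev [E]; conjectured by Hill [H]). *For a prime $p$ and $r\ge1$, the invariant factors of $G_{p^r}(m)$ are $p^{c_{p,r}(\kappa)}$, $\kappa\vdash m$.*

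### Previous work

Olsson [O] treated prime $\ell$. Determinant formulae are due to Brundan–Kleshchev [BK] and Bessenrodt–Olsson [BO]. Külshammer, Olsson and Robinson [KOR] developed the theory for arbitrary $\ell$ and conjectured a diagonal form for the full Cartan matrix. Hill [H] proved Theorem 2 for $r\le p$. Bessenrodt and Hill [BH] conjectured Theorem 1 and showed that it implies the conjecture of [KOR]. They also reduced it to Theorem 2, using Hecke algebras and the basic representation of $\widehat{\mathfrak{sl}}_\ell$.

To my knowledge, the only earlier complete proof is that of [E], later generalised to specialisations of graded Cartan matrices by Evseev and Tsuchioka [ET]. It has three stages.

1. Theorem 1 is reduced to Theorem 2 using Rouquier's isometry and a characterisation of certain lattices of virtual characters of wreath products.
2. Brauer's characterisation of characters reduces Theorem 2 to partitions whose parts are powers of $p$.
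3. That case is settled by a chain of matrix factorisations, a combinatorial estimate for the entries of one factor, and an elimination argument over a ramified extension of $\mathbb Z_{(p)}$.

### What is new

Theorems 1 and 2 are Evseev's. The contribution of this paper is their proof, which rests on the following explicit basis.

Let $q=p^r>1$. Call a partition *class regular* if none of its parts is divisible by $q$. Define $g_j\in\Lambda$ by

$$
\sum_{j\ge0}g_jt^j=\frac{H(t)}{H_0(t)},\qquad\text{where}\quad H_0(t)=\sum_{k\ge0}h_{qk}t^{qk},
$$

and write $g_\lambda=\prod_i g_{\lambda_i}$. Let $\sigma$ be the ring endomorphism of $\Lambda$ with $\sigma(h_k)=h_{qk}$.

**Theorem 3.** *The elements $f_{\lambda\mu}=g_\lambda\,\sigma(s_\mu)$, with $\lambda$ class regular and $\mu$ arbitrary, form a homogeneous $\mathbb Z$-basis of $\Lambda$. They satisfy*

$$
v_p\big(\langle f_{\lambda\mu},f_{\lambda\mu}\rangle_q\big)=c_{p,r}(\lambda)
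$$

*and, for $(\lambda,\mu)\ne(\lambda',\mu')$,*

$$
v_p\big(\langle f_{\lambda\mu},f_{\lambda'\mu'}\rangle_q\big)>\tfrac12\big(c_{p,r}(\lambda)+c_{p,r}(\lambda')\big).
$$

Section 2 proves this from one congruence of power series and the multinomial theorem. Theorem 2 follows by inspecting minors. This replaces stages 2 and 3. Section 3 replaces stage 1 by the Murnaghan–Nakayama rule and a linear change of variables. No result from the research papers above is assumed.

Several ideas are borrowed. Separating the parts divisible by $p^r$ from the others, halving valuations, and exploiting the inequality $v_p(m!)<m$ all occur in [E, §5]. The signed $\ell$-quotient map in Section 3 is classical and underlies the comparison with wreath products in [KOR]. The change of variables and the splitting across primes follow Hill [H], who builds on [BK].

## 2. Proof of Theorems 2 and 3

Fix $q=p^r>1$. Write $v=v_p$, $c=c_{p,r}$ and $\langle\ ,\ \rangle=\langle\ ,\ \rangle_q$.

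The element $g_j$ is homogeneous of degree $j$. If $q\nmid j$, then $g_j\in h_j+\mathbb Z[h_1,\dots,h_{j-1}]$. So $\Lambda$ is the polynomial ring over $\mathbb Z$ in the $g_j$ with $q\nmid j$ and the $h_{qk}$ with $k\ge1$. Hence the $f_{\lambda\mu}$ form a $\mathbb Z$-basis of $\Lambda$, and $\deg f_{\lambda\mu}=|\lambda|+q|\mu|$. We shall show that this basis is a small perturbation of an orthogonal basis of $\Lambda_{\mathbb Q}$.

### 2.1. An orthogonal basis and an order function

Put $a_j=\max(r-v(j),0)$ for $j\ge1$, and $a_0=0$. Then

$$
a_j>0\iff q\nmid j,\qquad\qquad a_{i+j}\le\max(a_i,a_j). \tag{2}
$$

For class regular $\lambda$ we have $c(\lambda)=\sum_j\big(a_jm_j+v(m_j!)\big)$.

Put $x_j=p_j/j$ and $x_\lambda=\prod_i x_{\lambda_i}$. The $x_\lambda$ are orthogonal, with

$$
\langle x_\lambda,x_\lambda\rangle_d=\prod_j(d/j)^{m_j}\,m_j!\,.
$$

Let $\tau$ be the algebra endomorphism of $\Lambda_{\mathbb Q}$ with $\tau(x_k)=x_{qk}$. For class regular $\lambda,\lambda'$ and any $y,y'\in\Lambda_{\mathbb Q}$,

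$$
\langle x_\lambda\tau(y),\,x_{\lambda'}\tau(y')\rangle=\langle x_\lambda,x_{\lambda'}\rangle\,\langle y,y'\rangle_1 ,
$$

as one sees by taking $y,y'$ to be monomials in the $x_k$. Thus the elements

$$
b_{\lambda\mu}=x_\lambda\,\tau(s_\mu)\qquad(\lambda\text{ class regular},\ \mu\text{ arbitrary})
$$

form an orthogonal basis of $\Lambda_{\mathbb Q}$, and $v(\langle b_{\lambda\mu},b_{\lambda\mu}\rangle)=c(\lambda)$.

Define the *order* of an element of $\Lambda_{\mathbb Q}$ by

$$
\nu\Big(\sum\alpha_{\lambda\mu}b_{\lambda\mu}\Big)=\min_{\lambda,\mu}\big(2v(\alpha_{\lambda\mu})+c(\lambda)\big),\qquad \nu(0)=\infty .
$$

Clearly $\nu(y+z)\ge\min(\nu(y),\nu(z))$, and $\nu(\alpha y)=2v(\alpha)+\nu(y)$ for $\alpha\in\mathbb Q$. Also

$$
\nu(\tau(s_\mu))=0,\qquad\qquad \nu(x_j^m)=ma_j+v(m!)\quad\text{if }q\nmid j. \tag{3}
$$

**Lemma 4.** *Let $y,z\in\Lambda_{\mathbb Q}$.*

(a) $2v(\langle y,z\rangle)\ge\nu(y)+\nu(z)$.

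(b) $\nu(yz)\ge\nu(y)+\nu(z)$.

(c) *If $y$ is a nonzero rational multiple of some $b_{\lambda\mu}$ with $\lambda\neq\varnothing$, then $\nu(y^k)\ge k\,\nu(y)+v(k!)$ for all $k\ge0$.*

*Proof.* Part (a) is immediate from orthogonality.

For (b) it suffices to multiply two basis elements. The product $b_{\lambda\mu}b_{\lambda'\mu'}=x_{\lambda\cup\lambda'}\tau(s_\mu s_{\mu'})$ is an integer combination of the elements $b_{\lambda\cup\lambda',\,\eta}$. Moreover $c(\lambda\cup\lambda')\ge c(\lambda)+c(\lambda')$, because binomial coefficients are integers.

For (c), the same reasoning gives

$$
\nu(y^k)-k\,\nu(y)\ \ge\ \sum_j v\!\left(\frac{(km_j)!}{(m_j!)^k}\right),\qquad m_j=m_j(\lambda).
$$

Every fraction here is an integer. Some $m_j$ is positive, and the corresponding fraction is $k!$ times the number of partitions of a $km_j$-element set into $k$ blocks of size $m_j$. ∎

### 2.2. The generators

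**Lemma 5.** *We have $\nu(g_j-x_j)>a_j$ whenever $q\nmid j$, and $\nu(h_{qk}-\tau(h_k))>0$ for all $k$.*

*Proof.* Inside $\Lambda_{\mathbb Q}[[t]]$ let

$$
R=\Big\{\sum y_jt^j:\ \nu(y_j)\ge a_j\text{ for all }j\Big\},\qquad
I=\Big\{\sum y_jt^j:\ \nu(y_j)>a_j\text{ for all }j\Big\}.
$$

By (2) and Lemma 4(b), $R$ is a ring and $I$ is an ideal of $R$. Both are closed under $t$-adic limits. Write $\equiv$ for congruence modulo $I$. By (3), the series

$$
X=\sum_{q\nmid j}x_jt^j,\qquad K=\sum_{k\ge0}\tau(h_k)t^{qk}=\exp\sum_{k\ge1}x_{qk}t^{qk}
$$

belong to $R$. They satisfy $H=K\exp X$.

We claim that $\exp X\equiv1+X$. Let $q\nmid j$ and $m\ge2$. By (3), and since $a_j\ge1$,

$$
\nu(x_j^m/m!)=ma_j-v(m!)\ \ge\ a_j+\big(m-1-v(m!)\big)\ >\ a_{jm}.
$$

For the last step, note that $a_j\ge a_{jm}$ and $v(m!)\le m-1$. The first of these is strict if $p\mid m$. The second is strict if $p\nmid m$, since then $v(m!)=v((m-1)!)\le m-2$. Thus $\exp(x_jt^j)\equiv1+x_jt^j$.

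If $q\nmid i$ and $q\nmid j$, then $\nu(x_ix_j)\ge a_i+a_j>a_{i+j}$, so $x_it^i\cdot x_jt^j\equiv0$. Hence

$$
\exp X\equiv\prod_{q\nmid j}(1+x_jt^j)\equiv1+X,
$$

as claimed.

It follows that $H\equiv K+KX$. Every exponent of $t$ in $K$ is divisible by $q$, and no exponent in $KX$ is. Since $I$ is defined coefficientwise, we get $H_0\equiv K$, which is the second assertion. Therefore $H\equiv H_0(1+X)$. Multiplying by $H_0^{-1}=\sum_{k\ge0}(1-H_0)^k\in R$ gives $H/H_0\equiv1+X$, which is the first assertion. ∎

### 2.3. Products of generators

**Lemma 6.** *For every class regular $\lambda$ and every $\mu$, we have $\nu(f_{\lambda\mu}-b_{\lambda\mu})>c(\lambda)$.*

*Proof.* Let $q\nmid j$. Write $g_j=y_0+y_1+\dots+y_s$, where $y_0=x_j$ and $y_1,\dots,y_s$ are the nonzero terms in the expansion of $g_j-x_j$ in the orthogonal basis. Then $\nu(y_0)=a_j$, and $\nu(y_i)>a_j$ for $i\ge1$ by Lemma 5. Each $y_i$ has degree $j$, which is not divisible by $q$, so Lemma 4(c) applies to it.

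Consider a term $C\prod_i y_i^{k_i}$ of the multinomial expansion of $g_j^m$, where $C=m!/\prod_i k_i!$ is an integer. Its order is at least

$$
2v(C)+\sum_i\big(k_i\,\nu(y_i)+v(k_i!)\big)\ \ge\ v(m!)+\sum_ik_i\,\nu(y_i).
$$

Unless $k_0=m$, this exceeds $v(m!)+ma_j=\nu(x_j^m)$. Hence

$$
\nu(g_j^m-x_j^m)>\nu(x_j^m). \tag{4}
$$

Next, the elements of nonnegative order form a ring, in which the elements of positive order form an ideal. By Lemma 5, $\sigma(h_k)$ and $\tau(h_k)$ lie in this ring and are congruent modulo this ideal. Since $s_\mu$ is an integer polynomial in the $h_k$,

$$
\nu\big(\sigma(s_\mu)-\tau(s_\mu)\big)>0=\nu(\tau(s_\mu)). \tag{5}
$$

Now compare the products

$$
f_{\lambda\mu}=\sigma(s_\mu)\prod_j g_j^{m_j},\qquad b_{\lambda\mu}=\tau(s_\mu)\prod_j x_j^{m_j}.
$$

By (3), the orders of the factors $\tau(s_\mu)$ and $x_j^{m_j}$ add up to $c(\lambda)$. By (4) and (5), each of these factors differs from the corresponding factor of $f_{\lambda\mu}$ by an element of strictly larger order. Expanding the product and applying Lemma 4(b) proves the lemma. ∎

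### 2.4. Conclusion

*Proof of Theorem 3.* The basis statement was proved at the start of this section. Different degrees are orthogonal, so fix a degree $m$. List the $f_{\lambda\mu}$ of degree $m$ as $f_1,\dots,f_N$. Let $b_i$ and $c_i$ be the corresponding $b_{\lambda\mu}$ and $c(\lambda)$, numbered so that $c_1\le\dots\le c_N$. Put $A_{ij}=\langle f_i,f_j\rangle$.

By Lemma 6, $\nu(f_i-b_i)>c_i$ and $\nu(f_i)\ge c_i$. So by Lemma 4(a),

$$
A_{ij}-\langle b_i,b_j\rangle=\langle f_i-b_i,f_j\rangle+\langle b_i,f_j-b_j\rangle
$$

has valuation greater than $(c_i+c_j)/2$. The $b_i$ are orthogonal and $v(\langle b_i,b_i\rangle)=c_i$. Therefore

$$
v(A_{ii})=c_i,\qquad v(A_{ij})>\tfrac12(c_i+c_j)\quad(i\ne j). \tag{6}
$$

This proves Theorem 3. ∎

*Proof of Theorem 2.* The matrix $A$ is equivalent to $G_q(m)$, since both are Gram matrices of the same lattice. By (6), every term in the expansion of any $k\times k$ minor of $A$ has valuation at least $c_1+\dots+c_k$. In the leading principal minor, the diagonal term has exactly this valuation and all other terms have larger valuation. So the greatest common divisor of the $k\times k$ minors has valuation $c_1+\dots+c_k$.

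By (1), $\det A$ is a power of $p$. The invariant factors are therefore $p^{c_1},\dots,p^{c_N}$. Finally, $(\lambda,\mu)\mapsto\kappa=\lambda\cup(q\mu_1,q\mu_2,\dots)$ is a bijection from the pairs indexing the $f_i$ onto the partitions of $m$, and $c(\kappa)=c(\lambda)$. ∎

**Example.** For $q=2$ and $m=3$ the basis is $h_3-h_1h_2,\ h_1h_2,\ h_1^3$. Its Gram matrix is

$$
\begin{pmatrix}6&-8&-16\\-8&14&24\\-16&24&48\end{pmatrix}.
$$

The invariant factors $2,2,16$ are the $2$-parts of the diagonal entries.

## 3. Proof of Theorem 1

Give $\Lambda$ the form $\langle\ ,\ \rangle_1$, and give $\Lambda^{\otimes\ell}$ the tensor product form. Let $e_1,\dots,e_\ell$ be the standard basis of $\mathbb Z^\ell$ and put $\mathbf 1=e_1+\dots+e_\ell$. Write $p_k^{(i)}$ for $p_k$ in the $i$th tensor factor. For $u\in\mathbb Z^\ell$, define an algebra homomorphism $\Lambda_{\mathbb Q}\to\Lambda_{\mathbb Q}^{\otimes\ell}$, written $y\mapsto y[u]$, by

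$$
p_k[u]=\sum_i(u\cdot e_i)\,p_k^{(i)} .
$$

It follows from the definition of $\langle\ ,\ \rangle_d$ that the adjoint of multiplication by $p_k$ for that form is $dk\,\partial/\partial p_k$. Taking $d=1$, the adjoint $p_k[u]^\perp$ of multiplication by $p_k[u]$ is the derivation with

$$
p_k[u]^\perp\,p_j[u']=k\,\delta_{jk}\,(u\cdot u'). \tag{7}
$$

Put

$$
L=\{y\in\Lambda^{\otimes\ell}:\ p_k[\mathbf 1]^\perp y=0\text{ for all }k\ge1\}.
$$

### Step 1. The lattice $\mathcal P$ is isometric to the degree $w$ part of $L$

We use two standard facts. For a partition $\lambda$ with at most $M$ parts, its $M$ *beta numbers* are $\beta_i=\lambda_i+M-i$, $1\le i\le M$.

*Cores and quotients* ([M, I.1, Example 8], [JK, §2.7]). The $\ell$-core of $\lambda$ determines, and is determined by, the numbers $M_1,\dots,M_\ell$, where $M_i$ counts the beta numbers congruent to $i-1$ modulo $\ell$. These beta numbers are $\ell\beta+i-1$, where $\beta$ runs over the $M_i$ beta numbers of a partition $\lambda^i$. If the core is $\rho$, then $|\lambda|=|\rho|+\ell\sum_i|\lambda^i|$.

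*The Murnaghan–Nakayama rule* ([M, I.3, Example 11]). Represent $s_\lambda$ by $\xi_{\beta_1}\wedge\dots\wedge\xi_{\beta_M}$ in the exterior algebra on symbols $\xi_0,\xi_1,\dots$. If $|\lambda|+k\le M$, then $p_ks_\lambda$ is obtained by applying the derivation $\xi_\beta\mapsto\xi_{\beta+k}$.

Take $M=n$, and let $M_1,\dots,M_\ell$ be the numbers belonging to $\rho$. The beta numbers of $\rho$ include $0,1,\dots,\ell w-1$, so every $M_i\ge w$. Hence, for $0\le w'\le w$, the map $\lambda\mapsto(\lambda^1,\dots,\lambda^\ell)$ is a bijection from the partitions of $|\rho|+\ell w'$ with core $\rho$ onto the $\ell$-tuples of total size $w'$. For such $\lambda$ put

$$
F(s_\lambda)=\varepsilon_\lambda\; s_{\lambda^1}\otimes\dots\otimes s_{\lambda^\ell}.
$$

Here $\varepsilon_\lambda$ is the sign produced by sorting the wedge factors by residue modulo $\ell$, keeping their order within each residue class. The linear extension of $F$ is an isometry.

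The derivation $\xi_\beta\mapsto\xi_{\beta+k\ell}$ preserves residues, so multiplication by $p_{k\ell}$ preserves cores. Within each residue class it replaces $\ell\beta+i-1$ by $\ell(\beta+k)+i-1$. Therefore

$$
F(p_{k\ell}\,s_\mu)=p_k[\mathbf 1]\,F(s_\mu) \tag{8}
$$

for every partition $\mu$ of $n-k\ell$ with core $\rho$.

Identify $\chi^\lambda$ with $s_\lambda$. The value of a virtual character $y$ on the cycle type $\eta$ is then $\langle y,p_\eta\rangle_1$ [M, I.7]. So $y$ vanishes on all permutations with a cycle of length divisible by $\ell$ if and only if it is orthogonal to all $p_{k\ell}s_\mu$. When $y$ is a combination of Schur functions with core $\rho$, only the $\mu$ with core $\rho$ matter. By (8), the condition then says exactly that $F(y)\in L$. This completes Step 1.

### Step 2. Bases of $L$

We have $H[u]=\prod_iH[e_i]^{\,u\cdot e_i}$, so $y[u]\in\Lambda^{\otimes\ell}$ whenever $y\in\Lambda$. For $U\in\mathrm{GL}_\ell(\mathbb Z)$, the algebra automorphism $p_k[u]\mapsto p_k[Uu]$ of $\Lambda_{\mathbb Q}^{\otimes\ell}$ and its inverse therefore both preserve $\Lambda^{\otimes\ell}$. Hence, for any basis $u_1,\dots,u_\ell$ of $\mathbb Z^\ell$, the products $\prod_i s_{\lambda^i}[u_i]$ form a $\mathbb Z$-basis of $\Lambda^{\otimes\ell}$.

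Let $u_1,\dots,u_{\ell-1}$ be any basis of $Q=\{u\in\mathbb Z^\ell:u\cdot\mathbf 1=0\}$, and complete it to a basis of $\mathbb Z^\ell$ by $u_\ell=e_\ell$. In the variables $p_j[u_i]$, formula (7) gives $p_k[\mathbf 1]^\perp=k\,\partial/\partial p_k[u_\ell]$. The common kernel of these operators is the $\mathbb Q$-span of the above products with $\lambda^\ell=\varnothing$. Thus the products

$$
s_{\lambda^1}[u_1]\cdots s_{\lambda^{\ell-1}}[u_{\ell-1}] \tag{9}
$$

form a $\mathbb Z$-basis of $L$.

### Step 3. Pairing two such bases

Put

$$
u_i=e_i-e_\ell,\qquad u_i'=e_i-e_{\ell-1}\qquad(1\le i\le\ell-2),
$$

$$
u_{\ell-1}=\sum_{i\ne\ell}(e_i-e_\ell),\qquad u'_{\ell-1}=-\sum_{i\ne\ell-1}(e_i-e_{\ell-1}).
$$

Both $(u_i)$ and $(u_i')$ are bases of $Q$. They satisfy $u_i\cdot u'_j=d_i\delta_{ij}$, where $(d_1,\dots,d_{\ell-1})=(1,\dots,1,\ell)$.

By (7), $p_k[u_i]^\perp$ acts as $d_ik\,\partial/\partial p_k[u_i']$ on polynomials in the variables $p_j[u'_1],\dots,p_j[u'_{\ell-1}]$, $j\ge1$. This gives

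$$
\Big\langle\prod_{i<\ell} y_i[u_i],\ \prod_{i<\ell} y_i'[u_i']\Big\rangle=\prod_{i<\ell}\langle y_i,y_i'\rangle_{d_i},
$$

first for monomials $y_i,y_i'$ in the power sums, and then for all $y_i,y_i'\in\Lambda_{\mathbb Q}$ by linearity.

Pair the two corresponding bases (9) in degree $w$. The resulting matrix is block diagonal. It has one block $G_\ell(m)$ for each $(\ell-2)$-tuple of partitions of total size $w-m$. By Step 1,

$$
\operatorname{Cart}_\ell(n,\rho)\quad\text{is equivalent to}\quad\bigoplus_{m=0}^{w}G_\ell(m)^{\oplus\,\mathrm k(\ell-2,\,w-m)}. \tag{10}
$$

### Step 4. Assembling the primes

By (1), the cokernel of $G_\ell(m)$ is finite, of order a power of $\ell$. Let $p$ be a prime dividing $\ell$, and write $\ell=p^r\ell'$ with $p\nmid\ell'$. Again by (1), $G_\ell(m)=G_{p^r}(m)G_{\ell'}(m)$, and the second factor is invertible over $\mathbb Z_{(p)}$.

By Theorem 2, the $p$-primary part of the cokernel is therefore $\bigoplus_{\lambda\vdash m}\mathbb Z/p^{c_{p,r}(\lambda)}\mathbb Z$. So the whole cokernel is $\bigoplus_{\lambda\vdash m}\mathbb Z/\vartheta_\ell(\lambda)\mathbb Z$.

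Square integer matrices of the same size with isomorphic cokernels are equivalent. Hence $G_\ell(m)$ is equivalent to $\operatorname{diag}(\vartheta_\ell(\lambda))_{\lambda\vdash m}$. Substituting this into (10) proves Theorem 1. ∎
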